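# Top Local Cohomology with Nonclosed Support

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $B=(m_1,\dots,m_r)$ be a squarefree monomial ideal in a polynomial ring $S$, and let $B^{[d]}=(m_1^d,\dots,m_r^d)$. For a finitely generated $S$-module $M$ we have
$$H^i_B(M)=\varinjlim_d \operatorname{Ext}^i_S(S/B^{[d]},M).$$
When $M=S$, Mustață [2000] showed that this limit is a union, determined its graded pieces, and described the associated primes of the first term. For general $M$ the limit is much harder to control. Indeed, every local cohomology module over a finitely generated algebra has this form, since generators of an ideal can be taken as variables.

The most basic question about the limit is whether a finite stage already sees its whole support. Equivalently, one asks whether the support is Zariski closed, or whether it has finitely many minimal primes. The question matters most in top degree. If $I=(x_1,\dots,x_n)$ is an ideal in a Noetherian ring $R$, the support of $H^n_I(R)$ is the locus where $I$ has cohomological dimension $n$. Huneke, Katz and Marley [2009] asked whether this locus is always closed. They proved that it is for $n\le 2$, and singled out $n=3$ as the key case. It is also closed for every $n$ when $R$ has prime characteristic (Katzman [2005], Theorem 2.10).

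Our first main result answers the question in the negative. For every prime $p$ we construct a Noetherian ring $R$ and elements $f_0,f_1,f_2\in R$ such that
$$H^3_{(f_0,f_1,f_2)}(R)$$
has infinitely many minimal primes, all containing $p$. Thus cohomological dimension is not upper semicontinuous. The ring can be taken to be a hypersurface over $\mathbf Z$, or a complete local hypersurface over $\mathbf Z_p$. The ideal can be taken to be, up to radical, a monomial ideal in the variables (Corollary 3.4).

Our second main result concerns the solid closure of Hochster [1994], which is defined by the nonvanishing of top local cohomology. In a regular local ring every ideal is solidly closed if the characteristic is prime or the dimension is at most two. Roberts [1994] showed that this fails in equal characteristic zero. Hochster left open the case of mixed characteristic, and we know of no later resolution. We prove that every complete regular local ring of mixed characteristic and dimension at least three has an ideal that is not solidly closed (Theorem 4.1).

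Here is the basic example for $p=2$. Let $\delta_1,\delta_2,\delta_3$ be the maximal minors of a $2\times3$ matrix of variables $(u_{ij})$. Let $R$ be the quotient of $\mathbf Z[a,b,x,y,\sigma,\tau,w_1,w_2,w_3,u_{ij}]$ by the relations
$$b^2+ab=a^3+1,\qquad y^2+2xy=x^3+64,\qquad (x-4a)\tau=(y+8a+8b)\sigma,$$
$$\delta_i=(x\sigma-y)w_i\qquad(i=1,2,3).$$
The first equation defines an elliptic curve, whose reduction modulo $2$ is ordinary. The module $H^5_{(2,x,w_1,w_2,w_3)}(R)$ vanishes over the generic point of that reduction. It does not vanish over any point whose order is a power of $2$. A monomial identity then replaces the five generators by three.

The construction starts from Hochster's observation that $H^3_{(\delta_1,\delta_2,\delta_3)}$ of the polynomial ring is nonzero in characteristic zero, by averaging over $SL_2$, although it vanishes in characteristic $p$. The new point is that the $p$-adic denominators of the average grow only logarithmically with the degree. If we impose $\delta_i=sw_i$, they are absorbed as soon as *some* power of $s$ is divisible by $p$, however large that power is. So top local cohomology can detect an infinite union of closed conditions. On an elliptic curve, these become the conditions $p^eQ=0$.

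The general finiteness problem goes back to Huneke [1992]. Infinite sets of associated primes were found by Singh [2000] and Katzman [2002], and recently by Ma [2026] over ramified regular local rings. The closest earlier work is that of Bhatt and Ma [2026], who constructed modules $H^2_I(R)$ with nonclosed support. These are not in top degree, because supports are closed for ideals of cohomological dimension at most two (Huneke, Katz and Marley [2009]). In prime characteristic, all local cohomology modules of hypersurfaces have closed support (Hochster and Núñez-Betancourt [2017], Katzman and Zhang [2018]). Our method depends on mixed characteristic, and it does not decide the top degree question for rings containing $\mathbf Q$.

We refer to Bruns and Herzog [1993] for local cohomology and Matlis duality, and to Silverman [2009] for elliptic curves. We view $H^n_{(x_1,\dots,x_n)}(M)$ as the cokernel of the last map in the Čech complex. It therefore commutes with arbitrary base change, and each $x_i$ acts on it surjectively. For a tensor product of algebras, the top cohomology on the union of two sequences is the tensor product of the two top cohomologies. Finally, the class $[1/(x_1\cdots x_n)]$ is zero if and only if $(x_1\cdots x_n)^k\in(x_1^{k+1},\dots,x_n^{k+1})$ for some $k$.

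## §1. Top local cohomology as local cohomology at a monomial ideal

Let $S=\mathbf Z[X_1,\dots,X_N]$ with $N\ge3$, and read indices modulo $N$. Put
$$m_i=\prod_{j\ne i,\,i+1}X_j,\qquad B_N=(m_1,\dots,m_N).$$
This is the irrelevant ideal of a complete toric surface with $N$ rays.

**Theorem 1.1.**

(a) *The ideal $B_N$ has the same radical as $(f_0,f_1,f_2)$, where*
$$f_0=\prod_jX_j,\qquad f_1=\sum_i\prod_{j\ne i}X_j,\qquad f_2=\sum_im_i.$$

(b) *For every $S$-module $M$ we have $H^3_{B_N}(M)\cong H^N_{(X_1,\dots,X_N)}(M)$.*

*Proof.* Part (a) is an instance of the method of Schmitt and Vogel [1979]. The $f_i$ lie in $B_N$. Consider a common zero of the $f_i$ with coordinates in a field. Since $f_0=0$, some coordinate vanishes. Since $f_1=0$, at least two do. Hence $m_i$ can be nonzero only if the vanishing coordinates are exactly the $i$-th and the $(i+1)$-st. So at most one $m_i$ is nonzero, and $f_2=0$ forces all of them to vanish.

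For (b) we use the computation of Mustață [2000, Theorem 2.1], which works over $\mathbf Z$. Let $\alpha\in\mathbf Z^N$ and $I_\alpha=\{i\mid\alpha_i<0\}$. In degree $\alpha$, the Čech complex on $m_1,\dots,m_N$ has a basis indexed by the sets $J$ such that $X_i$ divides $\prod_{j\in J}m_j$ for every $i\in I_\alpha$.

Now $X_i$ fails to divide this product exactly when $J\subset\{i-1,i\}$. Let $\Gamma_\alpha$ be the graph formed by the edges $\{i-1,i\}$ with $i\in I_\alpha$. If $I_\alpha=\emptyset$, the complex in degree $\alpha$ is exact. Otherwise it is a shift of the cochain complex of the full simplex relative to $\Gamma_\alpha$, and so
$$H^r_{B_N}(S)_\alpha\cong\widetilde H^{r-2}(\Gamma_\alpha;\mathbf Z).$$

This group vanishes for $r>3$. For $r=3$ it is $\mathbf Z$ when every $\alpha_i$ is negative, and zero otherwise. Between two degrees with all entries negative, multiplication by a variable is the identity of the complex. Hence $H^3_{B_N}(S)\cong H^N_{(X_1,\dots,X_N)}(S)$. Both modules are the highest cohomology of a bounded complex of flat modules, so tensoring with $M$ gives (b). ∎

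**Remark.** Huneke, Katz and Marley [2009] obtained a reduction to three generators for rings containing $\mathbf Q$, using determinantal ideals. The monomial version holds over $\mathbf Z$, which is what we need.

We also record how to pass from several equations to one.

**Proposition 1.2.** *Let $S$ be a Noetherian ring, $I=(x_1,\dots,x_n)\subset S$, and $g_1,\dots,g_c\in S$. Put $S'=S[z_1,\dots,z_c]$, $I'=IS'+(z)$ and $f=\sum z_ig_i$. Then the support of $H^{n+c}_{I'}(S'/f)$ consists of the primes $PS'+(z)$ with $P$ in the support of $H^n_I(S/(g))$.*

*Proof.* Let $H=H^n_I(S)$ and
$$H'=H^{n+c}_{I'}(S')=\bigoplus_{\gamma\in\mathbf N^c}H\cdot z^{-\gamma}(z_1\cdots z_c)^{-1}.$$
The two modules in the statement are $H'/fH'$ and $H/(g)H$. Every element of $H'$ is killed by a power of $(z)$. After localizing $S$ at a prime, it is therefore enough to show that $H'\ne fH'$ if and only if $H\ne(g)H$.

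Grade $H'$ by $|\gamma|$. The component of $H'/fH'$ with $|\gamma|=0$ is $H/(g)H$, which gives one implication.

For the other, let $H^*=\operatorname{Hom}_{\mathbf Z}(H,\mathbf Q/\mathbf Z)$. The graded dual of $H'$ is $H^*[z]$. If $H'\neq fH'$, then $f$ is a zerodivisor on $H^*[z]$. The associated primes of $H^*[z]$ are extended from those of $H^*$, so all the $g_i$ lie in one associated prime of $H^*$. They then kill a nonzero element of $H^*$, which means that $H\ne(g)H$. ∎

## §2. A determinantal test for topological nilpotence

Fix a prime $p$. Let $U=(u_{ij})$ be a $2\times3$ matrix of variables, with maximal minors $\delta_1,\delta_2,\delta_3$, and let $w=(w_1,w_2,w_3)$ be three more variables. For a ring $D$ and an element $s\in D$, define
$$G(D,s)=D[w,U]/(\delta_1-sw_1,\ \delta_2-sw_2,\ \delta_3-sw_3).$$
Thus $G(D,s)=D[w]\otimes_{\mathbf Z[\delta]}\mathbf Z[U]$, where $\delta_i$ acts on $D[w]$ as $sw_i$. In the universal case, where $s$ is a variable, we write
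$$G_0=G(\mathbf Z[s],s),\qquad \mathcal H=H^3_{(w)}(G_0).$$

**Theorem 2.1.**

(a) *For every $h\in\mathcal H$ and $j\ge1$ there is $k$ such that $s^kh\in p^j\mathcal H$.*

(b) *Let $W$ be a $\mathbf Z_{(p)}$-algebra without $p$-torsion, and let $s\in W$ satisfy $s^q\in pW$ for some $q\ge1$. Then there are an integer $c\ge 0$ and a $W[w]$-linear map $\psi:G(W,s)\to W[w]$ with $\psi(1)=p^c$.*

Part (b) rests on the following estimate.

**Lemma 2.2.** *There is a $\mathbf Z[\delta]$-linear map $\rho:\mathbf Z[U]\to\mathbf Q[\delta]$ with $\rho(1)=1$ that kills all forms of odd degree and has the following property. If $f$ is a form of degree $2k$, then*
$$\operatorname{lcm}(1,2,\dots,k+1)\cdot\rho(f)$$
*is a form of degree $k$ in $\delta_1,\delta_2,\delta_3$ with integer coefficients.*

*Proof of the lemma.* Put $\rho(f)=\int_{SU(2)}f(gU)\,dg$, where the Haar measure has total mass one. By the first fundamental theorem of invariant theory (Weyl [1939]), the invariant ring is $\mathbf C[\delta]$. So $\rho$ takes values in $\mathbf C[\delta]$. It is $\mathbf Z[\delta]$-linear and fixes $1$. It kills forms of odd degree because $-1\in SU(2)$.

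Write
$$g=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}.$$
If $f$ has degree $2k$, then $f(gU)$ is a form of degree $2k$ in $\alpha,\bar\alpha,\beta,\bar\beta$ with coefficients in $\mathbf Z[U]$. A monomial in these four entries has integral zero unless it equals $|\alpha|^{2i}|\beta|^{2j}$ with $i+j=k$. Since $|\alpha|^2$ is uniformly distributed on $[0,1]$, the integral of that monomial is
$$\int_0^1r^i(1-r)^j\,dr=\sum_{l=0}^j\binom jl\frac{(-1)^l}{i+l+1}.$$
All denominators on the right are at most $k+1$. Hence $\operatorname{lcm}(1,\dots,k+1)\rho(f)$ lies in $\mathbf Z[U]\cap\mathbf C[\delta]$. This intersection is $\mathbf Z[\delta]$, because the three minors are algebraically independent over every field. ∎

*Proof of the theorem.* The ring $\mathbf F_p[U]/(\delta)$ is Cohen–Macaulay of codimension two. By Peskine and Szpiro [1973, III.4.1], a perfect ideal in a regular ring of prime characteristic has no local cohomology above its height. So $H^3_{(\delta)}(\mathbf F_p[U])=0$.

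We have $G_0[1/s]=\mathbf Z[s^{\pm1}][U]$, and in this ring $(w)=(\delta)$. It follows that $\mathcal H[1/s]=p\,\mathcal H[1/s]$. Iterating and clearing denominators proves (a).

For (b), define a $W[w]$-linear map $G(W,s)\to W[1/p][w]$ by
$$v\otimes f\longmapsto v\cdot\rho(f)(sw_1,sw_2,sw_3).$$
Let $f$ be a form of degree $2k$. The $p$-adic valuation of $\operatorname{lcm}(1,\dots,k+1)$ is $\lfloor\log_p(k+1)\rfloor$, while $s^k\in p^{\lfloor k/q\rfloor}W$. So the image of the map lies in $p^{-c}W[w]$, where
$$c=\max_{k\ge0}\big(\lfloor\log_p(k+1)\rfloor-\lfloor k/q\rfloor\big)<\infty.$$
Take $\psi$ to be $p^c$ times this map. ∎

The two parts of the theorem give a necessary condition and a sufficient condition for nonvanishing.

**Corollary 2.3.** *Let $D$ be a ring, $s\in D$, and let $\mathbf x=x_1,\dots,x_d$ be elements of $D$ with $x_1=p$. Put $H=H^{d+3}_{(\mathbf x,w)}(G(D,s))$.*

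(a) *Suppose that $D$ is an algebra over a Gorenstein local ring $A$ with system of parameters $\mathbf x$. If $H\neq0$, then there is a nonzero $A$-linear map $\phi:D\to\widehat A$ such that for every $j$ we have $\phi(s^kD)\subset p^j\widehat A$ for all large $k$.*

(b) *Suppose that $D$ maps to a $\mathbf Z_{(p)}$-algebra $W$ without $p$-torsion, that $s^q\in pW$ for some $q$, and that $H^d_{(\mathbf x)}(W)\ne0$. Then $H\neq0$.*

*Proof.* (a) The module $\mathbf E=H^d_{(\mathbf x)}(A)$ is the injective hull of the residue field of $A$. Since $G(D,s)=D\otimes_{\mathbf Z[s]}G_0$, we have $H=\mathbf E\otimes_A(D\otimes_{\mathbf Z[s]}\mathcal H)$. Therefore
$$\operatorname{Hom}_A(H,\mathbf E)=\operatorname{Hom}_A(D\otimes_{\mathbf Z[s]}\mathcal H,\widehat A).$$
If $H\neq0$, this module contains a nonzero element $\Phi$. Choose $h\in\mathcal H$ so that $\phi=\Phi(-\otimes h)$ is nonzero. Given $j$, Theorem 2.1(a) lets us write $s^kh=p^jh'$ for all large $k$. Then $\phi(s^kv)=p^j\Phi(v\otimes h')$ for every $v\in D$.

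(b) By base change it is enough to treat $D=W$. The module $H'=H^{d+3}_{(\mathbf x,w)}(W[w])$ is a direct sum of copies of $H^d_{(\mathbf x)}(W)$, so it is nonzero. By Theorem 2.1(b), multiplication by $p^c$ on $H'$ factors through $H$. This multiplication is surjective, since $p=x_1$. Hence $H\ne0$. ∎

## §3. The support of the top local cohomology module

Choose an ordinary elliptic curve $\overline E$ over $\mathbf F_p$, with origin $O$. Lift a Weierstrass equation of $\overline E$ to integers $c_i$, and put
$$F(t,x,y)=y^2+c_1txy+c_3t^3y-x^3-c_2t^2x^2-c_4t^4x-c_6t^6.$$
This polynomial is homogeneous when $t,x,y$ have weights $1,2,3$. The equation $F(1,\xi,\eta)=0$ defines an elliptic curve $E$ over $\mathbf Z_p$ with reduction $\overline E$. The functions $\xi$ and $\eta$ have poles of orders $2$ and $3$ at $O$.

We define four rings:
$$T=\mathbf Z[a,b]/\big(F(1,a,b)\big),\qquad A=T[x,y]/\big(F(p,x,y)\big),$$
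$$D=A[\sigma,\tau]/\big((x-p^2a)\tau-y'\sigma\big),\qquad R=G(D,s),$$
where
$$y'=y+p^3(b+c_1a+c_3),\qquad s=x\sigma-y.$$
We identify $\operatorname{Spec}T/pT$ with $\overline E\setminus\{O\}$. Finally, let $I=(p,x,w_1,w_2,w_3)\subset R$.

**Theorem 3.1.** *The image of $\operatorname{Supp}H^5_I(R)$ in $\operatorname{Spec}T$ consists of closed points of $\overline E\setminus\{O\}$, and it contains every such point whose order is a power of $p$. In particular, $H^5_I(R)$ has infinitely many minimal primes.*

*Proof.* The support lies over $\operatorname{Spec}T/pT$ because $p\in I$. Lemma 3.2 below shows that it has no point over the generic point of this curve. Let $\mathfrak n$ be a closed point of $p$-power order. By Lemma 3.3, the support has a point over some prime contained in $\mathfrak n$, and that prime must be $\mathfrak n$ itself.

Since $\overline E$ is ordinary, there are infinitely many such $\mathfrak n$. If $P$ is a minimal prime of the support, then $P\cap T$ is maximal, so every prime containing $P$ has the same image in $\operatorname{Spec}T$. Hence there are infinitely many minimal primes. ∎

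**Lemma 3.2.** *The localization of $H^5_I(R)$ at the prime $pT$ of $T$ is zero.*

*Proof.* Replace $T$ by $T_{pT}$. This is a discrete valuation ring with uniformizer $p$, whose residue field $K$ is the function field of $\overline E$. The point $Q=(a,b)\in\overline E(K)$ is the generic point, so it has infinite order.

The radical of $(p,x)A$ is the maximal ideal $\mathfrak m=(p,x,y)$. So we may also replace $A$ by $A_{\mathfrak m}$, a two-dimensional hypersurface with parameters $p,x$.

Suppose that the local cohomology module is nonzero, and let $\phi:D\to\widehat A$ be the map given by Corollary 2.3(a). We will show that $Q$ has finite order. For a divisor $Z$ on $\overline E_K$, let $L(Z)$ denote the space of rational functions $f$ with $\operatorname{div}f+Z\ge0$, together with $0$.

*Step 1: initial forms.* Filter $\widehat A$ by giving $p,x,y$ the weights $1,2,3$. The filtration is separated, and its associated graded ring is
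$$K[t,x,y]/(F)\cong\bigoplus_{n\ge0}L(nO)\,t^n.$$
The initial forms of $p,x,y$ are $t$, $\xi t^2$, $\eta t^3$. This graded ring is a domain. Hence $\widehat A$ is a domain, initial forms are multiplicative, and the order function $\nu$ of the filtration is a valuation. The initial forms of $x-p^2a$ and $y'$ are $(\xi-a)t^2$ and $\eta't^3$, where
$$\eta'=\eta+b+c_1a+c_3.$$
The function $\xi-a$ vanishes at $Q$. The function $\eta'$ does not, because $2Q\ne0$.

*Step 2: the moments of $\phi$.* Put $\mu_n=\phi(\sigma^n)$. The defining equation of $D$ gives
$$(x-p^2a)^l\,\phi(\sigma^i\tau^l)=(y')^l\mu_{i+l}.\tag{1}$$
Since $\phi\neq0$, some $\mu_n$ is nonzero.

Suppose that $\mu_n\ne0$, with initial form $ft^{\nu(\mu_n)}$. Taking initial forms in (1) with $i=0$ and $l=n$, we see that $f(\eta')^n/(\xi-a)^n$ is regular away from $O$. So $f$ vanishes to order at least $n$ at $Q$. As $f\in L(\nu(\mu_n)O)$, it follows that $\nu(\mu_n)\ge n$.

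Let $h\ge0$ be the minimum of the numbers $\nu(\mu_n)-n$. Write the class of $\mu_n$ in degree $n+h$ as $f_nt^{n+h}$, so that $f_n=0$ when $\nu(\mu_n)>n+h$. Then
$$f_n\in L\big((n+h)O-nQ\big),$$
and the $f_n$ are not all zero. When $f_n\neq0$, we write
$$\operatorname{div}f_n=nQ-(n+h)O+Z_n,$$
where $Z_n$ is effective of degree $h$.

The function $\zeta=\xi/\eta$ is a uniformizer at $O$. Put $g_n=\zeta^{n+h}f_n$, which is regular at $O$. If $f_n\ne0$, then $g_n$ has order at most $h$ at $O$.

*Step 3: periodicity.* Let $j=2h+1$. Choose a power $q$ of $p$ with $\phi(s^qD)\subset p^j\widehat A$. For every $n\ge0$ we have
$$\phi(s^q\sigma^n)=\sum_{i=0}^q\binom qi x^i(-y)^{q-i}\mu_{n+i}.$$
Each term has order at least $3q+n+h$. The terms with $0<i<q$ have strictly larger order, because their binomial coefficients are divisible by $p$. So the class of the sum in degree $3q+n+h$ is
$$(\xi^qf_{n+q}-\eta^qf_n)\,t^{3q+n+h}.$$
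The sum is divisible by $p^j$, so this class is divisible by $t^j$. In other words,
$$\xi^qf_{n+q}-\eta^qf_n\in L\big((3q+n+h-j)O\big).$$
Multiplying by $\zeta^{n+h}\eta^{-q}$, which has order $3q+n+h$ at $O$, we obtain
$$g_{n+q}\equiv g_n\pmod{\zeta^j}\qquad\text{for all }n\ge0\tag{2}$$
in the local ring at $O$.

*Step 4: conclusion.* Fix $n$ with $f_n\ne0$. Since $g_n$ has order at most $h<j$, congruence (2) shows that $f_{n+iq}\neq0$ for all $i\ge0$.

For $l=n+iq$, congruence (2) also gives $g_lg_{l+2q}\equiv g_{l+q}^2\pmod{\zeta^j}$. Hence
$$f_lf_{l+2q}-f_{l+q}^2\in L\big((2l+2q+2h-j)O-(2l+2q)Q\big).$$
The divisor on the right has degree $2h-j=-1$, so $f_lf_{l+2q}=f_{l+q}^2$. It follows that
$$Z_{n+iq}=Z_n+i\,(Z_{n+q}-Z_n)\qquad\text{for all }i\ge0.$$
All these divisors are effective, so $Z_{n+q}-Z_n$ is effective. It has degree zero, so it is zero. Therefore $\operatorname{div}(f_{n+q}/f_n)=qQ-qO$. This says that $qQ=0$, a contradiction. ∎

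**Lemma 3.3.** *If $\mathfrak n$ is a closed point of $\overline E\setminus\{O\}$ of order $q=p^e$, then the localization of $H^5_I(R)$ at $\mathfrak n$ is nonzero.*

*Proof.* The group scheme $E[q]$ is finite and flat over $\mathbf Z_p$. So there are a finite extension of $\mathbf Q_p$, with ring of integers $V$, and a point $Q\in E(V)$ with $qQ=0$ that reduces to $\mathfrak n$. The coordinates of $Q$ define a homomorphism $T_{\mathfrak n}\to V$, and we denote them again by $a,b$. We will construct an algebra $W$ to which Corollary 2.3(b) applies.

Let $L_n$ be the $V$-span of the monomials $\xi^i\eta^l$ with $l\le1$ and $2i+3l\le n$. These are the regular functions on $E_V\setminus O$ with a pole of order at most $n$ along $O$. The substitution $x=p^2\xi$, $y=p^3\eta$ embeds $A_V=A\otimes_TV$ in the coordinate ring of $E_V\setminus O$, and
$$p^nL_n\subset A_V.$$

Since $qQ=0$, the divisor $qQ-qO$ is principal on the generic fiber. Scale a function with this divisor so that it has neither a zero nor a pole along the special fiber. We obtain $f\in L_q$ whose divisor on the regular scheme $E_V$ is $qQ-qO$. Its reduction has a pole of order exactly $q$ at $O$. Hence the monomial $\xi^i\eta^l$ of weight $q$ occurs in $f$ with a unit coefficient, which we may take to be $1$.

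Put $g=p^qf\in A_V$. Then $g\equiv x^iy^l$ modulo $pA_V$. In $A_V/pA_V$ we have $y^2=x^3$, so monomials of equal weight are equal there. This gives
$$x^qg\equiv y^q\pmod{pA_V}.\tag{3}$$

In an algebraic closure of the fraction field of $A_V$, choose $\sigma$ with $\sigma^q=g$, and put $\tau=y'\sigma/(x-p^2a)$. With $\eta'=\eta+b+c_1a+c_3$ as before, we have
$$\tau^q=p^{2q}\,\frac{f\,(\eta')^q}{(\xi-a)^q}.$$
On $E_V$, the function $\xi-a$ has zeros along the sections $Q$ and $-Q$, counted with multiplicity, and nowhere else. The function $\eta'$ vanishes along $-Q$. So the fraction above lies in $L_{2q}$, and $\tau^q\in A_V$.

Thus $W=A_V[\sigma,\tau]$ is a domain that is finite over $V[x]$, and $D\otimes_TT_{\mathfrak n}$ maps to it. Any prime of $W$ containing $(p,x)$ has height two, so $H^2_{(p,x)}(W)\neq0$. Finally, (3) gives
$$s^q=(x\sigma-y)^q\equiv x^qg-y^q\equiv0\pmod{pW}.$$
The lemma follows from Corollary 2.3(b). ∎

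We now combine Theorem 3.1 with the results of §1.

**Corollary 3.4.** *Let $p$ be a prime.*

(a) *The ring $R$ above contains elements $f_0,f_1,f_2$ such that $H^3_{(f_0,f_1,f_2)}(R)$ has infinitely many minimal primes.*

(b) *There are a polynomial $f\in S=\mathbf Z[X_1,\dots,X_{23}]$ and a squarefree monomial ideal $B\subset S$, generated up to radical by three elements, such that $H^3_B(S/f)$ has infinitely many minimal primes.*

(c) *The statement in (b) also holds with $S=\mathbf Z_p[[X_0,\dots,X_{23}]]$.*

*In each case, the set of primes at which the ideal has cohomological dimension three is not closed.*

*Proof.* For (a), apply Theorem 1.1 with $N=5$, sending the variables to $p,x,w_1,w_2,w_3$.

For (b), introduce a variable $t$ and the equation $t-p$. This presents $R$ as a polynomial ring over $\mathbf Z$ in $16$ variables modulo seven equations $g_1,\dots,g_7$, and $I$ is generated by the variables $t,x,w_1,w_2,w_3$. Put $f=\sum z_ig_i$. By Proposition 1.2, the top local cohomology of the resulting hypersurface at the twelve variables $t,x,w_i,z_i$ has infinitely many minimal primes. Now apply Theorem 1.1 with $N=12$.

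For (c), first homogenize the $g_i$ with respect to a new variable $X_0$. After inverting $X_0$, the ring they define becomes $R[X_0^{\pm1}]$. So the homogenizations of the primes in Theorem 3.1 are minimal in the support of the corresponding module $H^5_I$. They are homogeneous and contain $p$, hence they lie in the maximal ideal generated by $p$ and all the variables.

Proceed as in (b), then localize at $p$ and all the variables and complete. By faithful flatness and going down, each of these minimal primes lies under a minimal prime of the support over the completion.

The last assertion holds because an ideal generated up to radical by three elements has cohomological dimension three at $P$ exactly when $P$ lies in the support of $H^3$. ∎

**Remark 1.** In the situation of Corollary 3.4(b), the image of $\operatorname{Ext}^3_S(S/B^{[d]},S/f)$ in $H^3_B(S/f)$ is finitely generated, so it has closed support. These supports form an increasing sequence that never stabilizes.

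**Remark 2.** Since $p$ is one of the five generators of $I$, the module $H^5_I(R)$ is $p$-divisible and $p$-power torsion. It vanishes after reduction modulo $p$, which is why there is no conflict with Katzman's theorem.

**Remark 3.** Brenner and Monsky [2010] found a jump in the opposite direction in prime characteristic. In their example, top local cohomology is nonzero at the generic point of a family and zero on infinitely many special fibers. That behavior is compatible with closed support.

## §4. Solid closure in mixed characteristic

Let $A$ be a complete local domain. An $A$-algebra $C$ is *solid* if $\operatorname{Hom}_A(C,A)\neq0$. By Matlis duality this is equivalent to $H^{\dim A}_{\mathfrak m}(C)\ne0$. The *solid closure* of an ideal $J\subset A$ consists of the elements of $A$ that lie in $JC$ for some solid $A$-algebra $C$ (Hochster [1994]).

**Theorem 4.1.** *Let $A$ be a complete local domain of characteristic zero and residue characteristic $p$, and let $p,x,y$ be a regular sequence in its maximal ideal. Then for some $k$ the element $(pxy)^k$ lies in the solid closure of $(p^{k+1},x^{k+1},y^{k+1})$, but not in this ideal. In particular, every complete regular local ring of mixed characteristic and dimension at least three has an ideal that is not solidly closed.*

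*Proof.* We use a theorem of Lyubeznik, Singh and Walther [2016]: local cohomology of $\mathbf Z[U]$ at a determinantal ideal is a $\mathbf Q$-vector space in every degree other than the height. In particular $H^3_{(\delta)}(\mathbf Z[U])$ is a $\mathbf Q$-vector space, and hence so is $\mathcal H[1/s]$.

Since $w_1$ acts locally nilpotently on $\mathcal H[1/s]$, the element $w_1-p^2$ acts bijectively on it. Therefore every element of
$$\mathcal H/(w_1-p^2)\mathcal H=H^3_{(w)}\big(G_0/(w_1-p^2)\big)$$
is killed by a power of $s$. Choose $q\ge1$ such that $s^q$ kills the class $[1/(w_1w_2w_3)]$.

Put $W=A[s]/(s^q-p)$, which is free over $A$, and let
$$C=G(W,s)/(w_1-p^2,\ w_2-x,\ w_3-y).$$
The map $\psi$ of Theorem 2.1(b) is $W[w]$-linear, so it induces a $W$-linear map $C\to W$ sending $1$ to $p^c$. Follow it by the $A$-linear map $W\to A$ that takes the coefficient of $1$. The composite is nonzero, so $C$ is solid.

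On the other hand, in $H^3_{(p,x,y)}(C)$ we have
$$\left[\frac1{pxy}\right]=p\left[\frac1{p^2xy}\right]=s^q\left[\frac1{w_1w_2w_3}\right]=0.$$
Hence $(pxy)^k\in(p^{k+1},x^{k+1},y^{k+1})C$ for some $k$. No such relation holds in $A$, because $p,x,y$ is a regular sequence. ∎

**Example.** The theorem applies to $A=\mathbf Z_p[[x,y]]$ for every prime $p$. By Hochster's result in dimension two, this is the least possible dimension.
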